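\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Db{\mathrm{D}^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\supp}{supp}

\title{Periodic decompositions without stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

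\begin{abstract}
Root stacks carry semiorthogonal decompositions which return to themselves after finitely many mutations. We determine the possible periods of such decompositions. On smooth projective complex varieties they are exactly the even integers $N\geq 4$, and on smooth projective orbifolds they are all integers $N\geq 3$. For every $n\geq 2$ we construct a rational variety whose derived category decomposes like that of an $n^{\text{th}}$ root stack, with a phantom in place of the divisor. The main step is to show that a finite group can act trivially on an admissible subcategory while acting freely on its support.
\end{abstract}
\maketitle

\section{Introduction}

A.~Bodzenta and W.~Donovan~\cite{BD} found a $2n$-periodic semiorthogonal decomposition on the $n^{\text{th}}$ root stack of a divisor. The stabilizer group $\mu_n$ is responsible for the period, so one may ask which periods survive when stabilizers are forbidden. In this paper we give the complete answer: every even period does, and no odd one. We also describe what a periodic decomposition forces on a variety, and we realize the odd periods on iterated root stacks.

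\subsection{Periodic decompositions and higher spherical functors}
Let $\langle\cA_0,\cA_1\rangle$ be a semiorthogonal decomposition of the derived category of a smooth projective variety or orbifold. Throughout, both components are assumed to be nonzero. Putting $\cA_{i+1}={}^\perp\cA_i$ gives its successive mutations
\[
\langle\cA_0,\cA_1\rangle=\langle\cA_1,\cA_2\rangle=\langle\cA_2,\cA_3\rangle=\cdots.
\]
The decomposition is \emph{$N$-periodic} if $\cA_N=\cA_0$, and the least such $N>0$ is its \emph{period}. Period $2$ means that the decomposition is orthogonal. This does not happen on a connected variety, or on a connected orbifold with trivial generic stabilizer.

D.~Halpern-Leistner and I.~Shipman~\cite{HLS} matched $4$-periodic decompositions with spherical functors. T.~Dyckerhoff, M.~Kapranov and V.~Schechtman~\cite{DKS} extended this to all $N$, odd or even, by introducing $N$-spherical functors.

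\subsection{Root stacks and Enriques manifolds}
The decomposition of~\cite{BD} has the form
\begin{equation}\label{eq.root}
\Db\big(\sqrt[n]{X/D}\big)=\big\langle \Db(X),\ \langle\cD_0,\dots,\cD_{n-2}\rangle\big\rangle,
\end{equation}
where the $\cD_j$ for $j\in\mathbb{Z}/n$ are copies of $\Db(D)$, see also~\cite{IU}. For smooth $X$ and $D$ the canonical bundle permutes the $\cD_j$ cyclically, and $\cD_j$ has nonzero morphisms only to $\cD_j$ and $\cD_{j+1}$. T.~Baumann~\cite{Bau} obtained a version for hereditary orders, and S.~Garg, R.~Li and Y.~Okitani~\cite{GLO} studied the construction for categories over $[\mathbb{A}^1/\mathbb{G}_m]$.

Examples on varieties are scarce. A torsion canonical bundle makes every decomposition periodic~\cite[Proposition~5.3.3]{DKS}, but one still has to find a decomposition. On an Enriques manifold of index $n$ the structure sheaf is exceptional and gives period $2n$. K.~Oguiso and S.~Schr\"oer~\cite{OS} and S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen and A.~Sarti~\cite{BNS} constructed such manifolds for $n=2,3,4$. These and their products are the only published examples on varieties that we know of, and their periods divide $24$. Reaching every period by this route would require hyperk\"ahler manifolds with free automorphisms of every order.

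\subsection{Phantoms and free actions}
We instead reproduce the pattern~\eqref{eq.root} on a variety. For $n\geq3$ this forces the Grothendieck group of the category replacing $\Db(D)$ to be torsion, see Corollary~\ref{cor.forced}. We use a \emph{phantom}, that is, a nonzero admissible subcategory with $K_0=0$. The first phantoms were found in~\cite{GO,BGKS}. We take the one constructed by J.~Krah~\cite{Kra} on a rational surface.

The construction imitates the contractible space $EG$ with its free action of a finite group $G\neq1$. The Euler characteristic prevents $EG$ from being a finite complex, and the finite joins $G*\dots*G$ of J.~Milnor~\cite{Mil} have unwanted cohomology in top degree. With coefficients in a phantom this cohomology can be removed in finitely many steps. The principle that phantoms have no finiteness obstruction is due to A.~Efimov~\cite{Efi}, in a setting without a group. We pass from bimodules to varieties by an equivariant form of the gluing of D.~Orlov~\cite{Orl16}.

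\subsection{Results}
Let $\cP$ be Krah's phantom. The technical core of the paper is the following.

\begin{theorem}[Theorem~\ref{thm.free}]
For every finite group $G$ there are a smooth projective $G$-variety $W$ and a $G$-invariant fully faithful functor $\cP\to\Db(W)$ whose image is supported in the locus where $G$ acts freely.
\end{theorem}

From this we deduce our main theorem.

\begin{theorem}[Theorems~\ref{thm.cycle} and~\ref{thm.main}]
For every $n\geq2$ there is a smooth projective rational variety $X$ with an admissible subcategory $\cP_0\simeq\cP$ such that
\[
\Db(X)=\big\langle\cA,\ \langle\cP_0,\ \cP_0\otimes\omega_X,\ \dots,\ \cP_0\otimes\omega_X^{n-2}\rangle\big\rangle
\]
is a semiorthogonal decomposition of period $2n$. An integer is the period of a decomposition on a smooth projective variety if and only if it is even and at least~$4$.
\end{theorem}

These varieties have large dimension, which we do not estimate. We leave open whether every even period occurs with neither component a phantom.

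In the examples above one component is supported on a proper closed subset, as for a root stack. The only alternative resembles an Enriques manifold.

\begin{theorem}[Theorem~\ref{thm.fibration}, Corollary~\ref{cor.surface}]
Suppose that both components of a periodic decomposition on a smooth projective variety $X$ have full support. Then $X$ has an almost holomorphic fibration whose very general fiber has nontrivial torsion canonical bundle. A smooth projective surface has a periodic decomposition if and only if it is an Enriques surface.
\end{theorem}

Odd periods do appear once the ambient category is no longer that of a variety.

\begin{theorem}[Theorems~\ref{thm.orbifold} and~\ref{thm.cover}]
Let $N\geq3$.
\begin{enumerate}
\item The iterated $N^{\text{th}}$ root stack of $\PP^{N-2}$ along $N$ general hyperplanes has a decomposition of period $N$.
\item For a smooth hypersurface $X=\{x^N+f(y_1,\dots,y_{N-1})=0\}\subset\PP^{N-1}$, the category $\Db(X)$ has an endofunctor which is $N$-spherical and is not $M$-spherical for $2\leq M<N$.
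\end{enumerate}
\end{theorem}

\subsection*{Notation}
We work over $\CC$, and varieties are connected. Functors are derived and categories carry their standard DG enhancements, so that natural transformations have cones. We write $\Db_G(X)$ for the equivariant derived category. For two of its objects, $\Hom^\bullet$ denotes all graded morphisms of the underlying complexes. This is a representation of $G$, with invariants $\Hom^\bullet_G$. A kernel $K$ on a product defines the functor $\Phi_K=p_{1*}(K\otimes p_2^*(-))$.

\section{Periods and the canonical bundle}

In this section $X$ is a smooth projective variety, and we collect necessary conditions for periodicity.

\subsection{Parity}
Serre duality identifies the two orthogonals of $\cA_{i+1}$, giving
\begin{equation}\label{eq.serre}
\cA_{i+2}=\cA_i\otimes\omega_X^{-1}.
\end{equation}
In particular no admissible subcategory other than $0$ and $\Db(X)$ is preserved by $\omega_X$, since it would be an orthogonal summand. The following holds in contrast.

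\begin{lemma}\label{lem.unipotent}
Let $\cA\subset\Db(X)$ be admissible with $\cA\otimes\omega_X^n=\cA$ for some $n>0$. Then the subspace $K_0(\cA\otimes\omega_X^j)_\QQ\subset K_0(X)_\QQ$ is independent of $j$.
\end{lemma}
\begin{proof}
Multiplication by $[\omega_X]$ is a unipotent operator $u$. Hence $u^j=\exp(\tfrac jn\log u^n)$ is a polynomial in $u^n$ with rational coefficients, for every $j\in\mathbb Z$.
\end{proof}

\begin{proposition}\label{prop.even}
The period of a periodic decomposition $\Db(X)=\langle\cA_0,\cA_1\rangle$ is $2n$, where $n\geq2$ is the size of the orbit of either component under $-\otimes\omega_X$.
\end{proposition}
\begin{proof}
By~\eqref{eq.serre} we need only exclude an odd period $N$. In that case $\omega_X^N$ preserves $\cA_0$, and $\cA_1=\cA_{N+1}=\cA_0\otimes\omega_X^{-(N+1)/2}$. By Lemma~\ref{lem.unipotent} the complementary subspaces $K_0(\cA_0)_\QQ$ and $K_0(\cA_1)_\QQ$ coincide. This is impossible as $K_0(X)_\QQ\neq0$.
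\end{proof}

\begin{corollary}\label{cor.forced}
In the setting of Lemma~\ref{lem.unipotent}, if $\Hom^\bullet(\cA,\cA\otimes\omega_X^j)=0$ for some $j$ then $K_0(\cA)_\QQ=0$.
\end{corollary}
\begin{proof}
The subspace $K_0(\cA)_\QQ=K_0(\cA\otimes\omega_X^j)_\QQ$ lies in its own complement $K_0(\cA^\perp)_\QQ$.
\end{proof}

\subsection{Supports}
Let $\Db(X)=\langle\cA,\cB\rangle$ be periodic. By~\cite[Theorem~7.1]{Kuz} the kernels of the two projections are the components $K_\cB\to\cO_\Delta\to K_\cA$ of the diagonal for the induced decomposition $\langle\cA\boxtimes\Db(X),\cB\boxtimes\Db(X)\rangle$. Put $\Gamma=\supp K_\cA$. For $x\in X$ let $b_x\to\cO_x\to a_x$ be the projection triangle, so that $\Gamma_x=\supp a_x$ is the fiber of $\Gamma$ over $x$ for the second projection.

\begin{lemma}\label{lem.support}
The classes $p_1^*K_X$ and $p_2^*K_X$ have the same degree on every curve in $\Gamma$. For $x\in\supp\cA\cap\supp\cB$ the set $\Gamma_x$ is connected and contains $x$, and $\omega_X$ is nontrivial on every open neighborhood of $\Gamma_x$.
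\end{lemma}
\begin{proof}
Let $\omega_X^n$ preserve $\cA$ and $\cB$. The line bundle $L=\omega_X^n\boxtimes\omega_X^{-n}$ preserves $\cO_\Delta$ and the induced decomposition, so $K_\cA\otimes L\simeq K_\cA$. The pullback of $K_\cA$ to the normalization of a curve in $\Gamma$ has a cohomology sheaf of positive rank. Comparing degrees shows that $L$ has degree zero on the curve.

By adjunction $\Hom^\bullet(a_x,a)=\Hom^\bullet(\cO_x,a)$ for $a\in\cA$. Thus $a_x\neq0$, and every nonzero summand of $a_x$ has $x$ in its support. So $\Gamma_x$ is connected and contains $x$. If $\omega_X$ is trivial near $\Gamma_x$, then $\Hom^\bullet(a_x,b_x)$ is dual to a shift of $\Hom^\bullet(b_x,a_x)=0$. The triangle splits and $\cO_x\simeq a_x\in\cA$, contradicting $x\in\supp\cB$.
\end{proof}

\begin{theorem}\label{thm.fibration}
If $\supp\cA=\supp\cB=X$, then there is a smooth proper morphism from a dense open subset of $X$ whose very general fiber $F$ is connected and has $\omega_F$ torsion and nontrivial.
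\end{theorem}
\begin{proof}
The $\Gamma_x$ form a proper covering family of connected subsets. The quotient theorem of F.~Campana, see~\cite[Theorem~IV.4.16]{Kol}, gives a proper morphism from a dense open subset of $X$ whose very general fiber is a class of the equivalence relation generated by $\Gamma$. Shrinking the base, we may take it to be smooth.

Fix $x_0\in F$. Let $\Gamma^{(k)}\subset X^{k+1}$ be the closed set of chains $(x_0,\dots,x_k)$ starting at $x_0$ in which each consecutive pair lies in $\Gamma$ or its transpose. The irreducible variety $F$ is the countable union of the images of the last projections, so one of these is onto $F$. Any curve in $F$ is then the image of a curve in $\Gamma^{(k)}$. On the latter all $k+1$ pullbacks of $K_X$ have the same degree by Lemma~\ref{lem.support}, and the first is trivial. Hence $\omega_F=\omega_X|_F$ is numerically trivial, and so torsion by the Beauville--Bogomolov theorem.

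If $\omega_F$ were trivial for very general $F$, then $\omega_X$ would be trivial over a dense open subset of the base. This contradicts Lemma~\ref{lem.support}, because $\Gamma_x\subset F$ for $x\in F$.
\end{proof}

\begin{corollary}\label{cor.surface}
A smooth projective surface has a periodic decomposition if and only if it is an Enriques surface, and then the period is $4$.
\end{corollary}
\begin{proof}
Suppose that one component has proper support. After a mutation we may assume that it is $\cA$, and then $\supp\cB=X$. By Lemma~\ref{lem.support} each point of $\supp\cA$ lies on a $K_X$-trivial curve in $\supp\cA$. But D.~Pirozhkov~\cite{Pir} proved that a purely one-dimensional support of an admissible subcategory on a surface has a $K_X$-negative component.

So Theorem~\ref{thm.fibration} applies. The fiber $F$ cannot be a point or a curve, hence $X$ is Enriques or bielliptic. Bielliptic surfaces have no decompositions~\cite{KO}. On an Enriques surface $\cO_X$ is exceptional and $\omega_X^2\simeq\cO_X$.
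\end{proof}

\section{Phantoms on the free locus}

Fix a finite group $G$. Let $Y$ be the blowup of $\PP^2$ in ten general points, with trivial $G$-action. By~\cite{Kra} there is a nonzero admissible $\cP\subset\Db(Y)$ with $K_0(\cP)=0$.

\subsection{Equivariant gluing}
The following is a version of a construction in~\cite{Orl16}. We include a short proof, since we need the group action and the supports.

\begin{lemma}\label{lem.glue}
Let $S$ be a smooth projective $G$-variety and $N\in\Db_G(S)$. There are a tower $\pi\colon W\to S$ of projectivized equivariant vector bundles and a shifted equivariant line bundle $\cL$ on $W$ such that
\[
\pi_*\cO_W\simeq\cO_S,\qquad \pi_*\cL\simeq N,\qquad \pi_*\cL^{-1}=0.
\]
\end{lemma}
\begin{proof}
After a shift, $N$ is a complex $N^0\to\dots\to N^l$ of equivariant vector bundles. If $l>0$, pull it back to $S\times\PP^1$ and add in degree $l-1$ the summand $N^l\boxtimes\cO(-1)^{\oplus2}$, mapping onto $N^l\boxtimes\cO$. The pushforward to $S$ is still $N$. The last differential is now surjective, so passing to its kernel shortens the complex by one.

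Repeating this gives a vector bundle $\cE$ on $S\times(\PP^1)^l$ with pushforward $N$. Adding $\cO(-1)^{\oplus2}$ from one more factor $\PP^1$, we may assume that its rank is at least $2$. Take $W=\PP(\cE)$, on which $\cO(1)$ pushes forward to $\cE$ and $\cO(-1)$ to zero. Let $\cL$ be the appropriate shift of $\cO(1)$.
\end{proof}

\subsection{The Milnor join}
Choose a linear action of $G$ on $\PP^m$, $m\geq2$, which has a free orbit. Let $R$ be the blowup of this orbit, with exceptional divisors $E_g$ for $g\in G$. Put $\tau=\omega_R[m]$. The objects $\cO_R$, $\cO_{E_g}$ and $\tau$ are exceptional, and
\[
\Hom^\bullet(\cO_R,\cO_{E_g})=\Hom^\bullet(\cO_{E_g},\tau)=\Hom^\bullet(\cO_R,\tau)=\CC,\qquad \Hom^\bullet(\cO_{E_g},\cO_R)=0.
\]
The composition $\cO_R\to\cO_{E_g}\to\tau$ is nonzero by Serre duality.

Let $d\geq2$ be an integer, to be chosen in Section~\ref{ssec.lift}. On $Z=R^{d+1}$ with the diagonal action, set
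\[
e_{i,g}=\tau^{\boxtimes i}\boxtimes\cO_{E_g}\boxtimes\cO_R^{\boxtimes(d-i)}\quad(0\leq i\leq d),\qquad t=\tau^{\boxtimes(d+1)}.
\]
The K\"unneth formula gives $\Hom^\bullet(e_{i,g},t)=\CC$ and
\[
\Hom^\bullet(e_{i,g},e_{j,g'})=\begin{cases}\CC&\text{if $i<j$ or $(i,g)=(j,g')$,}\\0&\text{otherwise.}\end{cases}
\]
For $i<j$ the composition $e_{i,g}\to e_{j,g'}\to t$ of nonzero morphisms is nonzero, as one sees factor by factor. Fix nonzero morphisms $e_{i,g}\to t$, and normalize the morphisms between the $e_{i,g}$ to commute with them. The $e_{i,g}$ then form a strong exceptional collection whose algebra is the incidence algebra of the poset
\[
\Pi=\{0,\dots,d\}\times G,\qquad (i,g)<(j,g')\iff i<j.
\]
The nerve of $\Pi$ is the join of $d+1$ copies of $G$, which is a wedge of $d$-spheres up to homotopy.

The induced objects $F_i=\bigoplus_g e_{i,g}$ form an exceptional collection in $\Db_G(Z)$. Let $C\to t$ be the projection of $t$ to $\langle F_0,\dots,F_d\rangle$ given by the right adjoint of the inclusion.

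\begin{lemma}\label{lem.join}
The object $C\in\Db_G(Z)$ has the following properties.
\begin{enumerate}
\item The group $G$ acts freely on $\supp C$.
\item The representation $\Hom^\bullet(F_i,C)$ is the regular one, in degree zero. For $i<j$ composition gives an isomorphism
\[\Hom^\bullet(F_i,F_j)\xrightarrow{\ \sim\ }\Hom_\CC\big(\Hom(F_j,C),\Hom(F_i,C)\big).\]
\item We have $H:=\Hom^\bullet(C,C)=\CC\oplus U[-d]$ for a representation $U$ of $G$.
\item There is a morphism $C\to C_0$ in $\Db_G(Z)$, with $C_0$ a sum of shifts of $F_0$, such that $\Hom^d(C_0,C)\to\Hom^d(C,C)=U$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Each point of $\supp C$ has a coordinate in $\bigsqcup_g E_g$, which gives (1).

By the adjunction for induction, the cone of $C\to t$ is right orthogonal to each $e_{i,g}$. So $\Hom^\bullet(e_{i,g},C)=\Hom^\bullet(e_{i,g},t)$, and the underlying complex of $C$ corresponds to the constant representation of $\Pi$. This gives (2). It also gives (3), because the self-extensions of the constant representation of a poset are the cohomology of its nerve.

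For (4) take the triangle $C_+\to C\to C_0$ with $C_+\in\langle F_1,\dots,F_d\rangle$ and $C_0\in\langle F_0\rangle$. Then $C_+$ is the projection of $t$ to $\langle F_1,\dots,F_d\rangle$. As above, $\Hom^\bullet(C_+,C)=\Hom^\bullet(C_+,C_+)$ is the cohomology of the join of $d$ copies of $G$. It vanishes in degree $d$, and the long exact sequence gives the claim.
\end{proof}

\subsection{Lifting kernels}\label{ssec.lift}
Let $K\in\Db(Y\times Y)$ be the kernel of the projection to $\cP$ for the decomposition $\langle\cP^\perp,\cP\rangle$. It comes with a morphism $\varepsilon\colon K\to\cO_\Delta$ inducing $\Phi_K(b)\simeq b$ for $b\in\cP$. As $Y$ has a full exceptional collection, a class in $K_0(Y\times Y)$ is determined by its action on $K_0(Y)$. Therefore
\begin{equation}\label{eq.zero}
[K]=0\in K_0(Y\times Y).
\end{equation}
This is the only place in the construction where we use $K_0(\cP)=0$.

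Let $\Lambda=\CC[G]\otimes\CC[G]$. We define the \emph{length} of objects of $\Db_G(Y\times Y)$ recursively. The zero object has length $0$. An object has length at most $r$ if it is the cone of a morphism $V'\to\Psi\otimes\Lambda$, where $\Psi\in\Db(Y\times Y)$ and $V'$ has length at most $r-1$. Objects of length at most $r$ are closed under shifts and finite direct sums.

By the octahedral axiom the objects of finite length form a triangulated subcategory. It is dense, since every object is a sum of objects $\Psi\otimes\rho$ with $\rho$ irreducible, and $\rho$ is a summand of $\Lambda$. By the theorem of R.~Thomason~\cite[Theorem~2.1]{Tho}, a dense triangulated subcategory contains every object whose class in $K_0$ is zero. So~\eqref{eq.zero} shows that each $K\otimes\rho$ has finite length.

\emph{We now fix $d\geq2$ so that $K\otimes\rho$ has length at most $d$ for every irreducible $\rho$.} The same bound then holds for every finite-dimensional representation. In particular it holds for $U\otimes U$, although $U$ depends on $d$.

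Put $T=Y\times Z$ and $S=T\times T=(Y\times Y)\times(Z\times Z)$, and define
\[
h\colon\Db_G(S)\to\Db_G(Y\times Y),\qquad h(N)=\mathrm{pr}_{Y\times Y*}\big(N\otimes\mathrm{pr}_{Z\times Z}^*(C\boxtimes C)\big).
\]
For $\Psi\in\Db(Y\times Y)$ and $M\in\Db_G(Z\times Z)$ we have
\[h(\Psi\boxtimes M^\vee)=\Psi\otimes\RHom(M,C\boxtimes C).\]
Write $M_i=F_i\boxtimes F_i$, so that $h(\Psi\boxtimes M_i^\vee)\simeq\Psi\otimes\Lambda$. Let $\cQ_{>i}\subset\Db_G(S)$ be the triangulated subcategory generated by all $\Psi\boxtimes M_j^\vee$ with $i<j\leq d$.

\begin{lemma}\label{lem.lift}
Let $0\leq i\leq d$.
\begin{enumerate}
\item For $Q\in\cQ_{>i}$ and $\Psi\in\Db(Y\times Y)$, the functor $h$ is bijective on morphisms $Q\to\Psi\boxtimes M_i^\vee$.
\item Every object of length at most $d-i$ is isomorphic to $h(Q)$ for some $Q\in\cQ_{>i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) it suffices to take $Q=\Psi'\boxtimes M_j^\vee$ with $j>i$. The map on graded morphisms is then obtained from
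\[
\Hom^\bullet(M_i,M_j)\to\Hom_\CC\big(\Hom(M_j,C\boxtimes C),\Hom(M_i,C\boxtimes C)\big)
\]
by tensoring with $\Hom^\bullet(\Psi',\Psi)$ and taking invariants. It is bijective by Lemma~\ref{lem.join}(2).

We prove (2) by descending induction on $i$, the case $i=d$ being trivial. Write the object as the cone of $V'\to\Psi\otimes\Lambda$, where $V'\simeq h(Q')$ with $Q'\in\cQ_{>i+1}$ by induction. By (1) this morphism lifts to $Q'\to\Psi\boxtimes M_{i+1}^\vee$. Let $Q$ be the cone of the lift.
\end{proof}

Define functors $\iota_1,\iota_2\colon\cP\to\Db_G(T)$ by $\iota_1a=a\boxtimes C^\vee$ and $\iota_2b=b\boxtimes C$. For any $N\in\Db_G(S)$ the projection formula gives
\begin{equation}\label{eq.h}
\Hom^\bullet(\iota_1a,\Phi_N\iota_2b)=\Hom^\bullet(a,\Phi_{h(N)}b).
\end{equation}
Take $N_0=\cO_\Delta\boxtimes(C\boxtimes C)^\vee$. Then $\Phi_{N_0}\iota_2b=\iota_1b\otimes\RHom(C,C)$, and~\eqref{eq.h} equals $\Hom^\bullet(a,b)\otimes H\otimes H$. Here the first factor $H$ is identified with $\Hom^\bullet(C^\vee,C^\vee)$ by duality.

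\begin{proposition}\label{prop.kernel}
There is a morphism $N_0\to N$ in $\Db_G(S)$ such that for all $a,b\in\cP$ the induced map
\[
\Hom^\bullet(a,b)\otimes H\otimes H\to\Hom^\bullet(\iota_1a,\Phi_N\iota_2b)
\]
is surjective with kernel $\Hom^\bullet(a,b)\otimes(U\otimes U)[-2d]$.
\end{proposition}
\begin{proof}
Put $N_1=\cO_\Delta\boxtimes(C_0\boxtimes C_0)^\vee$. This is a sum of shifts of $\cO_\Delta\boxtimes M_0^\vee$, and $C\to C_0$ induces $N_1\to N_0$. By Lemma~\ref{lem.join}(4) and semisimplicity, the inclusion of the top degree part of $H\otimes H$ factors through an equivariant morphism
\[\sigma\colon(U\otimes U)[-2d]\to\RHom(C_0\boxtimes C_0,C\boxtimes C).\]
By Lemma~\ref{lem.lift}(2) and the choice of $d$, there is $Q\in\cQ_{>0}$ with $h(Q)\simeq K\otimes(U\otimes U)[-2d]$. By Lemma~\ref{lem.lift}(1) the morphism $\varepsilon\otimes\sigma\colon h(Q)\to h(N_1)$ lifts to $Q\to N_1$. Let $N$ be the cone of the composition $Q\to N_1\to N_0$.

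Since $\varepsilon$ induces an isomorphism on $b$, applying~\eqref{eq.h} to $Q\to N_0$ gives the inclusion of $\Hom^\bullet(a,b)\otimes(U\otimes U)[-2d]$ into $\Hom^\bullet(a,b)\otimes H\otimes H$. The long exact sequence finishes the proof.
\end{proof}

\subsection{The embedding}
We glue two copies of $\Db(T)$ along $N$.

\begin{theorem}\label{thm.free}
There are a tower $W\to S$ of projectivized equivariant vector bundles, a closed invariant subset $\Sigma\subset W$ on which $G$ acts freely, and a functor $\Xi\colon\cP\to\Db_G(W)$ with image supported on $\Sigma$, whose composition with $\Db_G(W)\to\Db(W)$ is fully faithful. In particular $G$ acts trivially on $\Hom^\bullet(\Xi a,\Xi b)$ for all $a,b\in\cP$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem.glue} to the kernel $N$ of Proposition~\ref{prop.kernel}, and let $\pi_1,\pi_2\colon W\to T$ be the two projections. Set
\[
\Xi_1=\pi_1^*\iota_1,\qquad\Xi_2=\cL\otimes\pi_2^*\iota_2.
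\]
Both functors take values supported on $\Sigma=\pi_1^{-1}(Y\times\supp C)\cup\pi_2^{-1}(Y\times\supp C)$. The action on $\Sigma$ is free by Lemma~\ref{lem.join}(1).

Since $T$ is rational, $\cO_T$ is exceptional, so $\pi_1^*$ and $\pi_2^*$ are fully faithful. Together with Lemma~\ref{lem.glue} this gives, naturally in the objects pulled back from $T$,
\begin{align*}
\Hom^\bullet(\Xi_ka,\Xi_kb)&=\Hom^\bullet(a,b)\otimes H\qquad(k=1,2),\\
\Hom^\bullet(\Xi_2a,\Xi_1b)&=0,\\
\Hom^\bullet(\Xi_1a,\Xi_2b)&=\Hom^\bullet(\iota_1a,\Phi_N\iota_2b)=\Hom^\bullet(a,b)\otimes\overline H,
\end{align*}
where $\overline H=(H\otimes H)/(U\otimes U)[-2d]=\CC\oplus U[-d]\oplus U[-d]$.

The identity of $C$ gives an equivariant natural transformation $\iota_1\to\Phi_{N_0}\iota_2\to\Phi_N\iota_2$. As $\Phi_N\iota_2=\pi_{1*}\Xi_2$, it corresponds by adjunction to a transformation $s\colon\Xi_1\to\Xi_2$. Under the identification above, $s_a$ is the class of $\mathrm{id}_a\otimes1\otimes1$. Let $\Xi$ be the cone of $s$.

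There are no morphisms from $\Xi_2a$ to $\Xi_1b$. Hence $\RHom(\Xi a,\Xi b)$ is the fiber of
\[
\RHom(\Xi_1a,\Xi_1b)\oplus\RHom(\Xi_2a,\Xi_2b)\to\RHom(\Xi_1a,\Xi_2b),\qquad(\alpha,\beta)\mapsto s_b\alpha-\beta s_a.
\]
On cohomology this map is the identity of $\Hom^\bullet(a,b)$ tensored with
\[
H\oplus H\to\overline H,\qquad(x,y)\mapsto x\otimes1-1\otimes y.
\]
The latter is surjective, and its kernel is spanned by $(1,1)$. So $\Hom^\bullet(\Xi a,\Xi b)$ is identified with the space of pairs $(f\otimes1,f\otimes1)$ for $f\in\Hom^\bullet(a,b)$. The morphism $\Xi(f)$ maps to exactly this pair, which proves full faithfulness. The last claim holds because every $\Xi(f)$ is equivariant.
\end{proof}

\section{Periodic decompositions of varieties}

We now take $G=\mu_n$ and turn a character of $G$ into the canonical bundle.

\begin{theorem}\label{thm.cycle}
For $n\geq2$ there are a smooth projective rational variety $X$ and a fully faithful functor $\Theta\colon\cP\to\Db(X)$ with admissible image, such that $\Theta\otimes\omega_X^n\simeq\Theta$ and
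\[
\Hom^\bullet(\Theta a,\Theta b\otimes\omega_X^j)\simeq\begin{cases}
\Hom^\bullet(a,b)&\text{if }j\equiv0\bmod n,\\
\Hom^\bullet(b,a)^\vee[-\dim X]&\text{if }j\equiv1\bmod n,\\
0&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}
Let $\chi$ generate the character group of $G$. Take $W$, $\Sigma$ and $\Xi$ from Theorem~\ref{thm.free}. As $G$ acts trivially on morphisms in the image of $\Xi$,
\begin{equation}\label{eq.orth}
\Hom^\bullet_G(\Xi a,\Xi b\otimes\chi^j)=\begin{cases}\Hom^\bullet(a,b)&\text{if }j\equiv0\bmod n,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $L=\omega_W\otimes\chi^{-1}$ and let $i\colon W\to\mathrm{Tot}(L)$ be the zero section. The canonical bundle of $\mathrm{Tot}(L)$, with its natural linearization, is the pullback of $\omega_W\otimes L^{-1}=\cO_W\otimes\chi$.

For $u,v\in\Db_G(W)$, the triangle $v\to i^!i_*v\to v\otimes L[-1]$ and equivariant Serre duality on $W$ give a triangle
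\[
\RHom_G(u,v)\to\RHom_G(i_*u,i_*v)\to\RHom_G(v\otimes\chi^{-1},u)^\vee[-1-\dim W].
\]
Take $u=\Xi a$ and $v=\Xi b\otimes\chi^j$. By~\eqref{eq.orth} the first term vanishes unless $j\equiv0$, and the last vanishes unless $j\equiv1$. Since $n\geq2$ these cases are distinct. So $i_*\Xi$ is fully faithful and satisfies the required formula in $\Db_G(\mathrm{Tot}(L))$.

Let $X^\circ$ be the quotient by $G$ of the free locus of $\mathrm{Tot}(L)$. It is a smooth open subset of the projective variety $\PP(\cO_W\oplus L)/G$. Let $X$ be a projective resolution of that variety which is an isomorphism over $X^\circ$. The objects $i_*\Xi a$ are supported on the projective set $i(\Sigma)$, which lies in the free locus. They therefore descend to $X^\circ$ and extend by zero to $X$, without any change in morphisms. This defines $\Theta$. The quotient map is \'etale over $X^\circ$, so tensoring these objects by $\omega_X$ corresponds to tensoring by $\chi$. This gives the formula, and also $\Theta\otimes\omega_X^n\simeq\Theta$. The image is admissible because $\cP$ is saturated~\cite{BK}.

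Finally, $S$ is equivariantly birational to an affine space with a faithful diagonal action, so $S/G$ is birational to a toric variety. The variety $\PP(\cO_W\oplus L)$ is a tower of projectivized equivariant vector bundles over $S$. These bundles descend over the free locus, so $X$ is birational to the product of $S/G$ with a projective space. Hence $X$ is rational.
\end{proof}

Write $\cP_j=\Theta(\cP)\otimes\omega_X^j$ for $j\in\mathbb Z/n$. We can now prove the main theorem.

\begin{theorem}\label{thm.main}
The sequence $\cP_0,\dots,\cP_{n-2}$ is semiorthogonal, and for $\cD=\langle\cP_0,\dots,\cP_{n-2}\rangle$ the decomposition
\[\Db(X)=\langle\cD^\perp,\cD\rangle\]
has period $2n$. Consequently the periods of decompositions on smooth projective varieties are exactly the even integers $N\geq4$.
\end{theorem}
\begin{proof}
For $0\leq i<j\leq n-2$ the difference $i-j$ is not congruent to $0$ or $1$ modulo $n$. So $\Hom^\bullet(\cP_j,\cP_i)=0$ by Theorem~\ref{thm.cycle}, and $\cD$ is admissible. It is nonzero, and it is not all of $\Db(X)$ because its support is a proper subset.

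The bundle $\omega_X^n$ preserves $\cD$. Suppose that $\omega_X^j$ preserves it for some $0<j<n$. Then $\cD$ contains $\cP_{n-1-j}\otimes\omega_X^j=\cP_{n-1}$. So it is generated by all of the $\cP_i$, and is preserved by $\omega_X$, which we saw is impossible after~\eqref{eq.serre}. The orbit of $\cD$ thus has size $n$. Proposition~\ref{prop.even} gives the period, and excludes all integers other than those listed.
\end{proof}

\begin{remark}
For $1\leq j\leq n-2$, Serre duality and $\Hom^\bullet(\cP_{j-1},\cD^\perp)=0$ give $\Hom^\bullet(\cD^\perp,\cP_j)=0$. So the gluing functor is nonzero only on $\cP_0$, just as for the root stack in~\cite{BD}.
\end{remark}

\section{Odd periods}

Proposition~\ref{prop.even} rests on the unipotence of $\omega_X$ on $K$-theory. We finish with two geometric settings in which odd periods occur.

\subsection{Iterated root stacks}
Periodic decompositions for Dynkin quivers appear in~\cite[Section~5]{DKS}. We transport one of them to an orbifold.

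\begin{theorem}\label{thm.orbifold}
For $N\geq3$, the iterated $N^{\text{th}}$ root stack $\mathbb X$ of $\PP^{N-2}$ along $N$ general hyperplanes has a decomposition of period $N$.
\end{theorem}
\begin{proof}
The stack $\mathbb X$ is the Geigle--Lenzing projective space of dimension $N-2$ with $N$ weights equal to $N$. Its canonical class has degree $-(N-1)+N(1-\frac1N)=0$. In this case $\Db(\mathbb X)$ is equivalent to the maximally graded singularity category of $x_1^N+\dots+x_N^N$, and that category is equivalent to $\Db((\CC A_{N-1})^{\otimes N})$, see~\cite{HIMO,FU}.

The Auslander--Reiten quiver of $\Db(\CC A_{N-1})$ has vertices $(c,r)$ with $c\in\mathbb Z$, $1\leq r\leq N-1$ and $c\equiv r\bmod2$. Its arrows are $(c,r)\to(c+1,r\pm1)$, and the shift acts by $(c,r)\mapsto(c+N,N-r)$, see~\cite{Hap}. Let $\cA_c$ be generated by column $c$. Two consecutive columns form a slice, namely the indecomposable projectives for a bipartite orientation of $A_{N-1}$. Hence $\langle\cA_c,\cA_{c+1}\rangle$ is a semiorthogonal decomposition for every $c$, and the objects within a column are mutually orthogonal. The indecomposables of $\cA_c$ are thus the shifts of those in column $c$. So $\cA_c=\cA_{c'}$ exactly when $c\equiv c'\bmod N$.

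Tensoring with the other $N-1$ factors preserves these decompositions. By the K\"unneth formula it keeps distinct subcategories distinct.
\end{proof}

\subsection{Cyclic covers}
Recall the definition from~\cite{DKS}. Let $F_1=F$ and let $F_{i+1}$ be right adjoint to $F_i$. The $k^{\text{th}}$ twist of $F$ is the totalization of a complex $\cE_k$. Its terms are obtained from $F_1\cdots F_k$ by deleting disjoint pairs $F_iF_{i+1}$, and its differentials are counits. The $k^{\text{th}}$ cotwist is defined dually using units. The functor is \emph{$N$-spherical} if its twist and cotwist of order $N-1$ vanish. By~\cite[Theorem~4.2.1]{DKS}, gluing along it then gives an $N$-periodic decomposition.

The functor below is related to the Temperley--Lieb symmetry of $x^N$ studied in~\cite{DRR}, and in physics for Calabi--Yau hypersurfaces in~\cite{CR}. The link between higher twists and Jones--Wenzl idempotents is due to K.~Coulembier and P.~Etingof~\cite{CE}.

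\begin{theorem}\label{thm.cover}
Let $N\geq3$ and let $X=\{x^N+f(y)=0\}\subset\PP^{N-1}$ be smooth. Then $\Db(X)$ has an endofunctor which is $N$-spherical and is not $M$-spherical for $2\leq M<N$.
\end{theorem}
\begin{proof}
Put $A=\CC[x,y]/(x^N+f)$. By~\cite{Orl09}, $\Db(X)$ is equivalent to the quotient of the bounded derived category of finitely generated graded $A$-modules by the perfect complexes.

Fix a primitive $N^{\text{th}}$ root of unity $q$. Finite-dimensional graded modules over $\CC[e]/(e^N)$ form a rigid monoidal category, with $e$ acting on a tensor product by $e\otimes1+q^{\deg}\otimes e$. This category acts on graded $A$-modules: on $V\otimes B$ we let $x$ act by $e\otimes1+q^{\deg}\otimes x$ and $y$ by $1\otimes y$. The relation of $A$ holds by the $q$-binomial theorem. The functors $V\otimes-$ are exact, with exact adjoints given by the duals of $V$. They therefore preserve projectives and descend, with their adjunctions, to $\Db(X)$.

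Write $V_k=\CC[e]/(e^k)$. If $B$ is maximal Cohen--Macaulay then it is free over $\CC[y]$. The map $A\otimes_{\CC[y]}B\to V_N\otimes B$ extending $b\mapsto1\otimes b$ is unitriangular in the bases $x^i$ and $e^i$, so it is an isomorphism. Thus $V_N\otimes B$ is free, and $V_N$ acts on $\Db(X)$ by zero. On the other hand, the Hilbert series of a perfect module is a Laurent polynomial times $(1-z^N)/(1-z)^N$, and so vanishes at $z=q$. For $0<k<N$ the Hilbert series of $V_k\otimes\CC$ does not vanish there. So $V_k$ acts by a nonzero functor.

Take $F=V_2\otimes-$. It remains to show that for $k\leq N-1$ its $k^{\text{th}}$ twist and cotwist are given by $V_{k+1}$, up to shifts of both gradings. Each $F_i$ is given by a two-dimensional module with a basis $v_i,ev_i$. Identify the underlying vector spaces successively with $\CC^2$ so that every counit becomes the symplectic form. There is an exact sequence of complexes
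\[0\to\cE_{k-2}[-1]\to\cE_k\to\cE_{k-1}\otimes\CC^2\to0.\]
The contraction $\mathrm{Sym}^{k-1}\CC^2\otimes\CC^2\to\mathrm{Sym}^{k-2}\CC^2$ is surjective with kernel $\mathrm{Sym}^k\CC^2$. By induction, $\cE_k$ has cohomology only in its first term, where it has dimension $k+1$.

The vector $v=v_1\otimes\dots\otimes v_k$ is a cocycle for degree reasons. The vector $e^kv$ is a nonzero multiple of $[k]_q!\,(ev_1\otimes\dots\otimes ev_k)$, which is nonzero for $k\leq N-1$. So the cohomology is $V_{k+1}$ up to a grading shift. The cotwist complex is dual to a complex of the same kind, and the same conclusion follows for it.
\end{proof}

\end{document}
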